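\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Ot}{\widetilde O}
\DeclareRobustCommand{\proc}[1]{\textnormal{\textsc{#1}}}
\DeclareRobustCommand{\algname}{\proc{DelegateTree}}
\SetKwProg{Proc}{Procedure}{}{}

\title{Delegate Trees: Deterministic Dynamic $k$-Center\\ with Fast Updates and Asymptotically Optimal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully dynamic $k$-center, a set of at most $n$ points in a metric space changes by insertions and deletions, and an algorithm must maintain $k$ centers such that every point is close to one of them.
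Bateni et al.\ (SODA 2023) found the best approximation ratio of deterministic algorithms with near-optimal update time $\Ot(k)$ when $k=O(\sqrt{\log n/\log\log n})$.
For larger $k$, their bounds differ by a factor of up to $\Theta(\log n/\log\log n)$.
We improve both bounds and show that, for every $k$ and polynomial aspect ratio, the best ratio is
\[
\Theta\!\left(\min\left\{k,\ \frac{\log n}{\log k+\log\log n}\right\}\right).
\]
In particular, a deterministic constant-factor approximation with update time $\Ot(k)$ exists whenever $k=n^{\Omega(1)}$.

The new upper bound comes from \algname{}, which for any budget $q\ge k$ has ratio $O(\log n/\log q)$ and \emph{worst-case} update time $\Ot(q)$.
It maintains a hierarchy of groups of nearby points in which each level adds a constant to the ratio.
A bounded-degree search structure lets the branching factor be as large as $\sqrt q$, even when $q=k$.
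\end{abstract}

\section{Introduction}

How well can a changing data set be clustered without randomness, if only a few distances may be inspected after each change?
We consider this question for the $k$-center objective.
Points of a metric space are inserted and deleted, at most $n$ of them are active at any time, and distances are available through an oracle.
After each update the algorithm must hold at most $k$ centers.
Its cost is the largest distance from an active point to the nearest center.
We write $\Delta$ for the aspect ratio of the space, and $\Ot(\cdot)$ hides factors polynomial in $\log n$ and $\log\Delta$.

Bateni et al.~\cite{Bateni} showed that any bounded approximation ratio requires update time $\Omega(k)$.
They also gave a randomized $(2+\epsilon)$-approximation with amortized update time $\Ot(k)$ against an oblivious adversary.
This leaves deterministic algorithms, and more generally algorithms that face a \emph{metric-adaptive} adversary, who fixes a distance only when it is queried.

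Two deterministic strategies show the difficulty.
Maintaining a maximal set of well-separated points gives a constant ratio, but the deletion of one center can force the algorithm to examine $\Theta(n)$ points again.
Alternatively, one can arrange the points in a tree with branching factor $B$ and let each node choose $k$ centers among those of its children.
In this way Bateni et al.\ obtain ratio $O(\min\{k,\log(n/k)/\log B\})$ with amortized update time $\Ot(kB)$ and worst-case update time $\Ot(k^2B)$.
Since $B$ multiplies the running time, update time $\Ot(k)$ allows only polylogarithmic branching and gives ratio $O(\min\{k,\log(n/k)/\log\log n\})$.

In the other direction, they proved that amortized update time $q$ forces ratio $\Omega(\min\{k,\log n/(k\log q)\})$.
For $q=\Ot(k)$ the two bounds meet when $k=O(\sqrt{\log n/\log\log n})$, but the lower bound is trivial once $k\ge\log n/\log\log n$.
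So for almost the whole range of $k$, the following question was left open.

\begin{quote}
\em
What is the best approximation ratio of a deterministic fully dynamic $k$-center algorithm with near-optimal update time?
\end{quote}

We answer it up to a constant factor, and we do the same for larger update times.

\begin{theorem}
\label{thm:main}
For every integer $q$ with $\max\{k,2\}\le q\le n$, there is a deterministic fully dynamic $k$-center algorithm with approximation ratio $O(\min\{k,\log n/\log q\})$ and worst-case update time $O\bigl((q+\log^4n)\log^2n\log\Delta\bigr)$.
\end{theorem}

\begin{theorem}
\label{thm:lower}
For every integer $q\ge\max\{k,2\}$, every deterministic fully dynamic $k$-center algorithm that makes at most $q$ distance queries per update, amortized, has approximation ratio $\Omega(\min\{k,\log n/\log q\})$.
This holds even if $\Delta\le\log n$, and also for randomized algorithms against a metric-adaptive adversary.
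\end{theorem}

For $\Delta=\operatorname{poly}(n)$, taking $q=k\operatorname{polylog}n$ gives the bound in the abstract.
Thus neither earlier bound was tight.
For $k=n^{0.01}$, the upper bound drops from $O(\log n/\log\log n)$ to $O(1)$.
For $k=\log n$, the lower bound rises from $\Omega(1)$ to $\Omega(\log n/\log\log n)$.
The $O(k)$ term of Theorem~\ref{thm:main} is taken from~\cite{Bateni}, and the other term is achieved by our algorithm \algname{}.
Theorem~\ref{thm:lower} is proved in Appendix~\ref{apx:lower}.

Our design starts from the idea behind Tree Plurality Veto, a voting protocol of Chen, Cheng, and Wang~\cite{CCW}.
They pass local winners up a hierarchy whose branching factor is set by the available budget.
Every level is compared with the global optimum, even if the optimum is absent from that level, so the losses add instead of multiplying.
In our hierarchy, groups of nearby points send a delegate to the next level.
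Delegates are input points, so $k+1$ well-separated delegates at any level bound the global optimum from below.
All levels can therefore use the same distance threshold, and the ratio is linear in the height.
The tree of~\cite{Bateni} also loses additively.
The task is to make the hierarchy shallow without paying for its branching factor.

The new ingredient is a way to find groups of size $b\approx\sqrt q$ in time $O(k+b^2)$ per point, rather than $O(kb)$.
Points that are not yet in a group wait in a pool.
Whenever $b$ of them are close together, they leave as a group, so the proximity graph of the pool has degree less than $b$.
Whenever a maximal independent set of this graph grows large, it leaves as a certificate that the optimum is large.
The pool is therefore covered by a few small neighborhoods, and a new point can find all its neighbors without being compared with most of the pool.

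\subsection{Related Work}

\paragraph{Static and dynamic $k$-center.}
The static problem has a $2$-approximation~\cite{Gonzalez,HS}, and we use the reduction to threshold graphs of Hochbaum and Shmoys~\cite{HS}.
Charikar et al.~\cite{CCFM} handled insertions.
Chan, Guerquin, and Sozio~\cite{CGS} gave a randomized fully dynamic algorithm with update time $\Ot(k^2)$.
The closest work to ours is~\cite{Bateni}, and we know of no earlier improvement to either of its bounds on the deterministic ratio.

\paragraph{Adaptive adversaries and worst-case time.}
Grilnberger and Skarlatos~\cite{GS} obtain a randomized constant-factor approximation with update time $\Ot(k)$ against an adversary that chooses updates adaptively in a metric fixed in advance.
Theorem~\ref{thm:lower} does not apply to this weaker adversary.
Building on Forster and Skarlatos~\cite{FS}, they also give a deterministic algorithm with worst-case update time $O(n\log n)$.
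Moretti et al.~\cite{MPPP} give deterministic algorithms for the model in which the lifetime of each point is known.

\paragraph{Hierarchies with additive loss.}
Besides~\cite{CCW,Bateni}, hierarchies whose loss is linear in their height appear in the deterministic $k$-median algorithm of Costa and Farokhnejad~\cite{CF}.
For the sum objective of~\cite{CCW}, the additive step rests on a perfect matching.
For our maximum objective, the triangle inequality suffices.
Adversaries that answer queries by shortest paths in a sparse graph were used by Chang~\cite{Chang} and in~\cite{Bateni,CF}, and ours is of the same kind.

\paragraph{Data-structure techniques.}
Setting aside many mutually distant points is a metric analogue of the Misra--Gries algorithm~\cite{MG}.
Searching through a net is familiar from doubling metrics~\cite{KL}.
There the sparsity that makes the search fast is an assumption, whereas our algorithm enforces it.
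Our worst-case bound uses the cup game of Dietz and Sleator~\cite{DS} and rebuilding in the background~\cite{Overmars}.

\section{Preliminaries}
\label{sec:prelim}

Let $(M,d)$ be a metric space in which distances between distinct points lie in $[1,\Delta]$.
A set is \emph{$\rho$-separated} if its points are at pairwise distance greater than $\rho$.
Logarithms are to base $2$.

\paragraph{The objective.}
For the set $P\subseteq M$ of active points and a set $C\subseteq M$, let $\cost(C)=\max_{v\in P}d(v,C)$.
Let $\OPT$ be the optimal cost over all $C\subseteq M$ with $|C|\le k$.
Among any $k+1$ active points, two have the same nearest center.
Hence
\begin{equation}
\label{eq:witness}
\text{if $P$ has a $\rho$-separated subset of size $k+1$, then }\OPT\ge\rho/2 .
\end{equation}

\paragraph{Dynamic model.}
Initially $P$ is empty, and each update inserts or deletes one point.
A point that is inserted again receives a new identifier.
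The bounds $n\ge2$ and $\Delta\ge2$ are known, and $|P|\le n$ always holds.
As in~\cite{Bateni}, the distance between any two points inserted so far, deleted or not, can be queried in constant time.
\algname{} uses only active points as centers, while our lower bound allows arbitrary centers.

We use one earlier result as a black box.
For every $B\ge2$ and $\epsilon\in(0,1)$, Bateni et al.~\cite{Bateni} give a deterministic algorithm with ratio $(4+\epsilon)\min\{\log(n/k)/\log B,\,k\}$ and worst-case update time $O(\epsilon^{-1}k^2B\log n\log\Delta)$.
With $B=2$ and $\epsilon=1/2$, this proves Theorem~\ref{thm:main} when $k\le\log n/\log q$.
It remains to achieve ratio $O(\log n/\log q)$.

\paragraph{The cup game.}
We recall the following bound with its short proof.

\begin{lemma}[Dietz and Sleator~\cite{DS}]
\label{lem:cups}
Start with $m$ empty cups.
In each round, at most $\pi$ units of water in total are poured into the cups, and then a fullest cup is emptied.
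Then no cup ever holds more than $\pi(2+\ln m)$ units.
\end{lemma}

\begin{proof}
Let $\alpha_j=\pi\bigl(1+\sum_{i=j+1}^m1/i\bigr)$.
We show by induction that, after every round, the $j$ fullest cups hold at most $\alpha_j$ on average, for every $j\le m$.
For $j<m$, this average is at most the average of the $j+1$ fullest cups just before the emptying, which is at most $\alpha_{j+1}+\pi/(j+1)=\alpha_j$.
For $j=m$, the total before the emptying is at most $(m+1)\pi$ and at least a $1/m$ fraction is removed, so at most $m\pi$ remains.
Finally, $\alpha_1\le\pi(1+\ln m)$, and a cup gains at most $\pi$ during a round.
\end{proof}

\paragraph{Small point sets.}
The hierarchy will reduce the input to $\Ot(q)$ points, on which linear update time is affordable.
The following routine is a simple fixed-threshold version of the center replacement in~\cite{FS,GS}.

\begin{lemma}
\label{lem:small}
Let $Q$ be an initially empty set of at most $m$ points that changes by insertions and deletions, and let $\rho>0$.
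In worst-case time $O(m)$ per update, one can deterministically maintain a $\rho$-separated set $S\subseteq Q$ such that every point of $Q$ is within $2\rho$ of $S$.
\end{lemma}

\begin{proof}
Each point of $Q$ stores the number of points of $S$ within distance $\rho$ of it, and is \emph{exposed} if this number is zero.
We add only exposed points to $S$, one at a time, so $S$ stays $\rho$-separated.
We also maintain disjoint subsets of $Q$ called \emph{cells}.
Each cell has diameter at most $2\rho$ and contains a point of $S$, and every exposed point lies in a cell.
This implies the covering guarantee.

An inserted point is added to $S$ if it is exposed.
A deleted point $x$ is removed from $Q$, from $S$, and from its cell, if it has one.
If that cell no longer meets $S$, we add one of its exposed points to $S$, or discard the cell if it has none.
Now consider the exposed points that lie in no cell.
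They were in no cell before the update either, so they were not exposed then, and hence they are within $\rho$ of $x$.
If there are any, we make them a new cell and add one of them to $S$.
An update changes $S$ at most three times, and each change takes $O(m)$ time.
\end{proof}

\section{The \algname{} Algorithm}
\label{sec:algorithm}

The algorithm uses the parameters
\[
\lambda=\lceil\log n\rceil+2,\qquad
\beta=\max\{\lambda,\lceil\sqrt q/\lambda\rceil\},\qquad
b=2\lambda\beta,
\]
\[
s=b^2,\qquad
L=\lfloor s/9\rfloor,\qquad
h=\left\lceil\frac{\log n}{\log(b/2)}\right\rceil .
\]
Here $b$ is the branching factor and $h$ is the number of levels.
Since $b\ge2\sqrt q$ and $\lambda\ge3$,
\begin{equation}
\label{eq:params}
4k\le s=O(q+\log^4n),\qquad h\le\lceil2\log n/\log q\rceil,\qquad h\le\lambda\le\beta .
\end{equation}

We run one instance for each \emph{scale} $\rho\in\{1,2,4,\ldots,2^{\lceil\log\Delta\rceil}\}$.
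After every update, an instance either \emph{rejects} or offers at most $k$ active centers.
If $|P|\le k$, we output $P$.
Otherwise we output the centers offered at the smallest scale that does not reject.
The rest of this section describes the instance for a fixed $\rho$.

\paragraph{The hierarchy.}
Each level $t\in\{0,\ldots,h-1\}$ stores a set $V_t$, partitioned into a \emph{pool} and a number of \emph{blocks}.
There are two kinds of blocks.
A \emph{group} is created with $b$ nearby points, one of which is its \emph{delegate}.
A \emph{certificate} is created with $s$ points that are $\rho$-separated.
Blocks may lose points but never gain any.
The set $V_0$ is the input of the hierarchy, and $V_{t+1}$ is the set of delegates of level $t$.

Each level stores the graph $G$ on its pool that joins two points if their distance is at most $\rho$, together with a maximal independent set $I$ of $G$.
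We write $N[y]$ for the set consisting of $y$ and its neighbors in $G$.

An update is processed from level $0$ upward, using Algorithm~\ref{alg:level}.
A level first performs its deletions and then its insertions.
It then passes the net change in its set of delegates to the next level.

\begin{algorithm}[ht]
\caption{One level of \algname{} at scale $\rho$}
\label{alg:level}
\Proc{$\proc{Insert}(x)$}{
  Let $Y$ be the union of $N[y]$ over all $y\in I$ with $d(x,y)\le3\rho$\;
  \eIf{$|Y|\ge b-1$}{
    Choose $X\subseteq Y$ with $|X|=b-1$ and call $\proc{Remove}(X)$\;
    Make $X\cup\{x\}$ a group with delegate $x$\;
  }{
    Add $x$ to the pool and join it to the points of $Y$ within distance $\rho$\;
    Add $x$ to $I$ if it has no neighbor in $I$\;
  }
  $\proc{Shrink}()$\;
}
\Proc{$\proc{Delete}(x)$}{
  \eIf{$x$ is in the pool}{
    $\proc{Remove}(\{x\})$, then $\proc{Shrink}()$\;
  }{
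    Take $x$ out of its block; if $x$ was the delegate, appoint another member\;
  }
  On every $\beta$-th call at this level, \proc{Dissolve} a smallest group, if any\;
  On every $(\beta b)$-th call at this level, \proc{Dissolve} a smallest certificate, if any\;
}
\Proc{$\proc{Remove}(X)$}{
  Delete the points of $X$ from the pool, from $G$, and from $I$\;
  For each remaining former neighbor $u$ of $X$ in turn, add $u$ to $I$ if it has no neighbor in $I$\;
}
\Proc{$\proc{Shrink}()$}{
  \While{$|I|\ge s$}{
    Choose $W\subseteq I$ with $|W|=s$, call $\proc{Remove}(W)$, and make $W$ a certificate\;
  }
}
\Proc{$\proc{Dissolve}(Z)$}{
  Discard the block $Z$ and call $\proc{Insert}(x)$ for every $x\in Z$\;
}
\end{algorithm}

Every $v\in V_t$ represents a set $U_t(v)\subseteq V_0$.
We set $U_0(v)=\{v\}$, and $U_{t+1}(v)=\bigcup_{u\in Z}U_t(u)$ if $v$ is the delegate of the group $Z$ at level $t$.
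At each level $t$, assign every pool point $v$ to one point $y\in I$ with $v\in N[y]$.
The \emph{district} of $y$ is the union of $U_t(v)$ over the points $v$ assigned to $y$.

\paragraph{Producing the answers.}
A single update of the hierarchy can be slow, so we run the hierarchy slightly behind the input.
For each $j\ge0$, a background \emph{job} $j$ starts just after update $jL$.
It supplies the answers after updates $(j+1)L,\ldots,(j+2)L-1$, and then stops.
Job $0$, whose first three steps below are trivial, also supplies the answers before update $L$.
Job $j$ proceeds as follows.
\begin{enumerate}
\item If $j\ge1$, apply updates $(j-1)L+1,\ldots,jL$ to the hierarchy. Now $V_0$ is the active set after update $jL$.
\item If some level has a certificate, answer by rejecting throughout, and skip the remaining steps.
\item For each district $D$, write down a list of $\min\{|D|,2L\}$ of its points. Start a new copy of the structure of Lemma~\ref{lem:small}, and insert the first point of each list into its set $Q$.
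\item Replay updates $jL+1,jL+2,\ldots$ in order. An inserted point is added to $Q$. A deleted point is removed from $Q$ and from its list, wherever it occurs. If it was first on its list, the new first point, if any, is added to $Q$. Offer $S$ if $|S|\le k$, and reject otherwise.
\end{enumerate}
Section~\ref{subsec:time} shows that every job catches up with the input before its first answer is due.

\begin{remark}[The size of the pool]
The pool may hold nearly $sb$ points, so a new point cannot be compared with all of them.
This size is natural: with $k$ equally large, far-apart clusters, about $kb$ points can arrive before any $b$ of them are close.
Procedure \proc{Insert} compares a new point only with $I$ and with fewer than $b$ further points.
\end{remark}

\section{Analysis of the Algorithm}
\label{sec:analysis}

Section~\ref{subsec:ratio} shows that the approximation ratio is at most $64h$ (Lemma~\ref{lem:ratio}).
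Section~\ref{subsec:time} shows that the worst-case update time is $O(h\lambda s\log\Delta)$ (Lemma~\ref{lem:time}).
By~\eqref{eq:params}, these bounds complete the proof of Theorem~\ref{thm:main}.
We have not optimized the constants or the logarithmic factors.

\subsection{Approximation Ratio}
\label{subsec:ratio}

\begin{lemma}
\label{lem:invariants}
At every level $t$, the following hold after each call to \proc{Insert} or \proc{Delete}.
\begin{enumerate}
\item[(a)] The graph $G$ joins exactly the pairs of pool points at distance at most $\rho$, and $|N[y]|<b$ for every pool point $y$. The set $I$ is a maximal independent set with $|I|<s$. In particular, the pool has fewer than $sb$ points.
\item[(b)] Every group has diameter at most $8\rho$, and every certificate is $\rho$-separated.
\item[(c)] Every group has at least $b/2$ points, and every certificate has at least $s/2$ points.
\item[(d)] We have $|V_t|\le n(2/b)^t$, and level $h-1$ has no groups.
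\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on the calls.
Consider $\proc{Insert}(x)$.
Every point of $Y$ is within $4\rho$ of $x$, so a new group has diameter at most $8\rho$.
Conversely, let $u$ be a pool point with $d(x,u)\le2\rho$.
Since $I$ is maximal, $u\in N[y]$ for some $y\in I$.
Then $d(x,y)\le3\rho$, so $u\in Y$.

Suppose that $x$ enters the pool, which means that $|Y|\le b-2$.
All its neighbors are in $Y$, so $G$ remains correct.
The only neighborhoods that change are those of points $u\in N[x]$.
Such a neighborhood lies within distance $2\rho$ of $x$, so it is contained in $Y\cup\{x\}$ and has fewer than $b$ points.

Procedure \proc{Remove} increases no degree.
It restores the maximality of $I$, because only a former neighbor of $X$ can lose a neighbor in $I$.
Procedure \proc{Shrink} terminates because each iteration reduces the pool, and it ends with $|I|<s$.
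Its certificates are independent in $G$ and hence $\rho$-separated.
The properties in (b) persist when a block loses points.

For (c), consider the groups of one level.
Take $n$ cups and give each new group an unused, empty cup.
Pour one unit into this cup whenever the group loses a point, and empty and release the cup when the group is dissolved.
A smallest group has a fullest cup, so this is the game of Lemma~\ref{lem:cups} with $\pi=\beta$.
Hence no group loses more than $\beta(2+\ln n)\le\beta\lambda=b/2$ points.
In particular, groups stay nonempty, so $n$ cups always suffice and a new delegate can always be appointed.
The same argument with $\pi=\beta b$ shows that no certificate loses more than $\beta b\lambda=s/2$ points.

For (d), part (c) shows that level $t$ has at most $2|V_t|/b$ delegates.
This gives the bound on $|V_t|$ between updates, by induction on $t$.
The bound also holds during an update, because deletions are performed first.
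Finally, $|V_{h-1}|\le n(2/b)^{h-1}\le b/2$, which is too few points to create a group.
\end{proof}

The next lemma shows that the losses of the levels add up.

\begin{lemma}
\label{lem:districts}
Suppose that, after an update of the hierarchy, no level has a certificate.
Then the districts partition $V_0$, there are fewer than $hs$ of them, and each has diameter at most $(16h-14)\rho$.
\end{lemma}

\begin{proof}
Each $V_t$ is partitioned into the pool and the groups of level $t$.
By induction on $t$, the sets $U_t(v)$ with $v\in V_t$, together with the sets $U_i(v)$ with $i<t$ and $v$ in the pool of level $i$, partition $V_0$.
All of $V_{h-1}$ lies in the pool, so the districts partition $V_0$.
Each level contributes $|I|<s$ districts.

We claim that $d(w,v)\le8t\rho$ for every $v\in V_t$ and $w\in U_t(v)$.
This is clear for $t=0$.
If $w\in U_{t+1}(v)$, then $w\in U_t(u)$ for some member $u$ of the group of $v$ at level $t$.
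By Lemma~\ref{lem:invariants}(b),
\[
d(w,v)\le d(w,u)+d(u,v)\le8t\rho+8\rho .
\]
Thus the district of $y$ lies within distance $8(h-1)\rho+\rho$ of $y$, which gives the diameter bound.
\end{proof}

\begin{lemma}
\label{lem:ratio}
If scale $\rho$ rejects, then $P$ has a $\rho$-separated subset of size $k+1$.
Otherwise, the offered centers are active and have cost at most $16h\rho$.
It follows that \algname{} has approximation ratio at most $64h$.
\end{lemma}

\begin{proof}
Consider an answer of job $j$, and let $V_0$ be the active set after update $jL$.
Fewer than $2L$ updates have occurred since then.

Suppose that the job found a certificate in Step~2.
Delegates belong to their groups, so $V_t\subseteq V_0$ for every $t$, and the certificate is a subset of $V_0$.
It is $\rho$-separated, and by Lemma~\ref{lem:invariants}(c) the number of its points that are still active is at least
\[
s/2-2L\ \ge\ 5s/18\ >\ s/4\ \ge\ k .
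\]

Otherwise the job answers in Step~4, where $S\subseteq Q\subseteq P$.
If it rejects, then $S$ is a $\rho$-separated set of more than $k$ active points.
Suppose that it offers $S$, and let $v\in P$.
If $v$ was inserted after update $jL$, then $v\in Q$.
If not, then $v$ lies in a district $D$.
The list of $D$ is still nonempty, because it started with either all of $D$ or $2L$ points.
Its first point is in $Q$, so $d(v,Q)\le(16h-14)\rho$ by Lemma~\ref{lem:districts}.
In both cases, Lemma~\ref{lem:small} gives $d(v,S)\le d(v,Q)+2\rho\le16h\rho$.

For the ratio, we may assume $|P|>k$.
The largest scale is at least $\Delta$ and therefore does not reject.
Let $\rho$ be the smallest scale that does not reject.
Then $P$ has a $(\rho/2)$-separated subset of size $k+1$.
For $\rho>1$ this holds because scale $\rho/2$ rejects, and for $\rho=1$ because distinct points are at distance at least $1$.
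By~\eqref{eq:witness}, $\OPT\ge\rho/4$, so the output has cost at most $64h\cdot\OPT$.
\end{proof}

\subsection{Update Time}
\label{subsec:time}

We store $G$ in doubly linked adjacency lists, and every pool point stores its number of neighbors in $I$.
At each level, the blocks of each kind are kept in a heap ordered by size.
Every point has pointers to its occurrences in these structures and in the lists of the jobs.

\begin{lemma}
\label{lem:window}
The hierarchy of one scale processes any $L$ consecutive updates in $O(h\lambda s^2)$ time.
\end{lemma}

\begin{proof}
During these updates, let $\delta_t$ and $\iota_t$ be the numbers of deletions and insertions passed to level $t$.
Let $a_t$ be the number of calls to \proc{Insert} at level $t$, including those made by \proc{Dissolve}.
We have $\delta_0,\iota_0\le L$.

A point stops being a delegate only if it is deleted or its group is dissolved.
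Therefore $\delta_{t+1}\le\delta_t+\lceil\delta_t/\beta\rceil\le(1+1/\beta)\delta_t+1$.
Since $t<h\le\beta$ and $L,h\le s/9$,
\[
\delta_t\le(1+1/\beta)^t(L+t)\le e(L+h)\le s .
\]
Both $\beta$ and $\beta b$ divide $s$.
So level $t$ dissolves at most $s/\beta$ groups and at most $s/(\beta b)=2\lambda$ certificates, which gives
\[
a_t\le\iota_t+(s/\beta)\,b+2\lambda s=\iota_t+4\lambda s .
\]
A point becomes a delegate only by replacing a deleted delegate or through a new group.
Each new group uses up $b$ points, each supplied either by the initial pool or by a call to \proc{Insert}.
Hence there are at most $(sb+a_t)/b$ new groups, and
\[
\iota_{t+1}\le\delta_t+s+\frac{a_t}{b}\le2s+\frac{\iota_t+4\lambda s}{b}.
\]
As $b\ge2\lambda^2\ge4\lambda+3$, induction gives $\iota_t\le3s$, and so $a_t=O(\lambda s)$.

We now bound the work at level $t$.
A call $\proc{Insert}(x)$ compares $x$ with the fewer than $s$ points of $I$.
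It then enumerates $Y$ and stops once it has found $b-1$ distinct points.
Each scanned neighborhood $N[y]$ contains its own point $y$, so at most $b-1$ neighborhoods are scanned.
This takes $O(b^2)=O(s)$ time.

The remaining work on $G$ and $I$ is charged to the stays of points in the pool.
A point leaves $I$ only when it leaves the pool, so it joins $I$ at most once per stay.
Entering the pool, joining $I$, and leaving the pool each take $O(b)$ time, which covers updating and checking the counters of all neighbors.
At most $sb+a_t$ stays meet the period under consideration.

Finally, there are $O(\lambda s)$ heap operations, each taking $O(\lambda)$ time.
The total at level $t$ is $O\bigl(a_ts+(sb+a_t)b+\lambda^2s\bigr)=O(\lambda s^2)$, and there are $h$ levels.
\end{proof}

\begin{lemma}
\label{lem:time}
\algname{} can be implemented with worst-case update time $O(h\lambda s\log\Delta)$.
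\end{lemma}

\begin{proof}
Fix a scale and a job.
Steps~1 and~2 take $O(h\lambda s^2)$ time by Lemma~\ref{lem:window}.
In Step~3, assigning the pool points to $I$ takes $O(sb)$ time per level.
Each of the fewer than $hs$ lists is produced in $O(hL)$ time by a depth-first search through the groups, stopped after $2L$ points.
We always have $|Q|\le hs+2L=O(hs)$, so each change to $Q$ takes $O(hs)$ time by Lemma~\ref{lem:small}.
Thus Steps~1--3 take $O(h\lambda s^2+h^2s^2)=O(h\lambda s^2)$ time in total, and each update replayed in Step~4 takes $O(hs)$ time.

After each input update, we run every live job for up to $c\,h\lambda s$ steps, where $c$ is a sufficiently large constant.
Since $L=\Theta(s)$, job $j$ finishes Steps~1--3 within $L/2$ input updates.
It can then replay at least three updates per input update, so it is current by update $(j+1)L$ and remains current afterwards.
In particular, it has finished using the hierarchy before job $j+1$ starts.
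At most two jobs per scale are live at any time, and there are $O(\log\Delta)$ scales.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bateni}
M.~Bateni, H.~Esfandiari, H.~Fichtenberger, M.~Henzinger, R.~Jayaram, V.~Mirrokni, and A.~Wiese.
Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries.
In \emph{SODA}, 2023. arXiv:2303.11843.

\bibitem{CGS}
T.-H.~H. Chan, A.~Guerquin, and M.~Sozio.
Fully dynamic $k$-center clustering.
In \emph{WWW}, 2018.

\bibitem{Chang}
C.-L. Chang.
Metric $1$-median selection: Query complexity vs.\ approximation ratio.
arXiv:1509.05662, 2015.

\bibitem{CCFM}
M.~Charikar, C.~Chekuri, T.~Feder, and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM Journal on Computing}, 33(6), 2004.

\bibitem{CCW}
G.~Chen, Y.~Cheng, and A.~Wang.
Tree Plurality Veto: Voting in few rounds with efficient communication and low metric distortion.
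arXiv:2610.24456, 2026.

\bibitem{CF}
M.~Costa and E.~Farokhnejad.
Deterministic $k$-median clustering in near-optimal time.
In \emph{ICALP}, 2025. arXiv:2504.15115.

\bibitem{DS}
P.~F. Dietz and D.~D. Sleator.
Two algorithms for maintaining order in a list.
In \emph{STOC}, 1987.

\bibitem{FS}
S.~Forster and A.~Skarlatos.
Dynamic consistent $k$-center clustering with optimal recourse.
In \emph{SODA}, 2025.

\bibitem{Gonzalez}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38, 1985.

\bibitem{GS}
M.~Grilnberger and A.~Skarlatos.
Adaptive fully dynamic $k$-center clustering with (near-)optimal worst-case guarantees.
arXiv:2604.01726, 2026.

\bibitem{HS}
D.~S. Hochbaum and D.~B. Shmoys.
A unified approach to approximation algorithms for bottleneck problems.
\emph{Journal of the ACM}, 33(3), 1986.

\bibitem{KL}
R.~Krauthgamer and J.~R. Lee.
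Navigating nets: Simple algorithms for proximity search.
In \emph{SODA}, 2004.

\bibitem{MG}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Science of Computer Programming}, 2(2), 1982.

\bibitem{MPPP}
S.~Moretti, P.~Pellizzoni, A.~Pietracaprina, and G.~Pucci.
Dynamic $k$-center clustering with lifetimes.
arXiv:2603.23348, 2026.

\bibitem{Overmars}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}.
Springer, 1983.

\end{thebibliography}

\appendix

\section{A Matching Lower Bound}
\label{apx:lower}

The adversary keeps the distances it has committed to in a graph of small degree, and it deletes the points whose degree reaches a cap.
This part of the construction follows Chang~\cite{Chang} and Bateni et al.~\cite{Bateni}.
At the end, we arrange the points in at most $k$ layers according to their distance from the \emph{whole} output set, and collapse each layer.
All centers of the algorithm then lie in the first layer, while one center per layer would have cost $1$.
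The number of centers affects the logarithmic term only by replacing $n$ with $n/k$.

\begin{lemma}
\label{lem:lower}
Suppose that a deterministic algorithm makes at most $2nq$ distance queries on every sequence of at most $2n$ updates with at most $n$ active points.
Then its approximation ratio is at least
\[
\ell=\min\left\{k-1,\ \left\lfloor\frac{\log(n/(2k))}{\log(8q)}\right\rfloor\right\},
\]
even on metrics whose nonzero distances lie in $[1,\log n]$.
\end{lemma}

\begin{proof}
We may assume $\ell\ge2$.
Let $M$ be a set of $n$ points.
For a graph $F$ on $M$, let $d_F(u,v)$ be the minimum of $\ell$ and the shortest-path distance from $u$ to $v$ in $F$.
This is a metric with nonzero distances in $[1,\ell]\subseteq[1,\log n]$.

The adversary maintains a graph $H$ on $M$, initially without edges.
A point is \emph{open} if its degree in $H$ is less than $8q$, and \emph{closed} otherwise.
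Let $H^+$ be $H$ together with all edges between open points.
A query $(u,v)$ is answered with $d_{H^+}(u,v)$.
If the answer is less than $\ell$, the adversary adds to $H$ the edges of a shortest path from $u$ to $v$ in $H^+$.
The open points form a clique in $H^+$, so this path contains at most two of them.
Hence a query adds at most one edge to $H$, and this edge joins two open points.
In particular, all degrees in $H$ are at most $8q$.

Over time, $H$ only gains edges and $H^+$ only loses edges.
It follows that, at any moment, every graph $F$ with $H\subseteq F\subseteq H^+$ gives a metric $d_F$ that agrees with all earlier answers.
Indeed, $d_F(u,v)$ is at least the answer because $F$ is a subgraph of the graph $H^+$ from the time of the query.
It is at most the answer because either the answer was $\ell$ or the chosen path lies in $H$.

The adversary first inserts all of $M$.
Then, as long as some active point is closed after the algorithm has finished an update, the adversary deletes such a point.
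This makes at most $2n$ updates.
Every prefix of the interaction is a run of the algorithm on a fixed metric, so there are at most $2nq$ queries in total.
Thus $H$ has at most $2nq$ edges, and at most $4nq/(8q)=n/2$ points are closed.
Only closed points are deleted.
The process therefore ends with $|P|\ge n/2$ and with every active point open.

Let $C\subseteq M$ be the final set of at most $k$ centers, and let $\varphi(v)=d_H(v,C)\in\{0,\ldots,\ell\}$.
By the degree bound, the number of points with $\varphi(v)<\ell$ is at most
\[
k\sum_{i=0}^{\ell-1}(8q)^i<k(8q)^\ell\le n/2 .
\]
So some active point $v^*$ has $\varphi(v^*)=\ell$.

Let $F$ be $H$ together with all edges between active points that have the same value of $\varphi$.
Active points are open, so $H\subseteq F\subseteq H^+$.
On the metric $d_F$ and the same updates, the algorithm therefore receives the same answers and outputs $C$.
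The function $\varphi$ vanishes on $C$ and changes by at most $1$ along each edge of $F$.
Hence $\cost(C)\ge d_F(v^*,C)\ge\ell$.
On the other hand, choose one active point for each value that $\varphi$ takes on $P$.
This gives at most $\ell+1\le k$ centers of cost at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every approximation ratio is at least $1$.
If $k>\sqrt n/2$, then $q\ge k$ gives $\log n/\log q=O(1)$, and there is nothing to prove.
Otherwise $\log(n/(2k))\ge\frac12\log n$ and $\log(8q)\le4\log q$.
By Lemma~\ref{lem:lower}, the ratio is then at least $\max\{1,\ell\}=\Omega(\min\{k,\log n/\log q\})$.

The adversary uses only the queries and outputs it has seen, and it fixes the remaining distances after the last output.
It is therefore a metric-adaptive adversary, and it forces the same ratio in every run of a randomized algorithm that obeys the query bound.
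\end{proof}

\end{document}
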